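\documentclass[10pt]{amsart}
\usepackage{latexsym,amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\e}{\varepsilon}
\newcommand{\cd}{\,\cdot\,}

\begin{document}

\title[A short proof of almost global existence]
{A short proof of almost global existence for quasilinear wave
equations outside star-shaped obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

This note gives a short proof of the theorem of Keel, Smith and Sogge
\cite{KSS3} that, outside a star-shaped obstacle in $\R^3$, quadratic
quasilinear Dirichlet-wave systems with data of size $\e$ can be solved
up to time $\exp(\kappa/\e)$. The systems may be nondiagonal and have
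several wave speeds, and the data need not have compact support. We write
down a single energy $\E(t)$, depending on a parameter $T$ and comparable
to the squared Sobolev norm built from translations and rotations, and we
check that
\begin{equation}\label{goal}
\frac{d\E}{dt}\le \frac CT\,\E
\qquad\text{as long as $\E^{1/2}\ln T$ is small.}
\end{equation}
The same computation covers Minkowski space.

Almost global existence in Minkowski space is due to John and Klainerman
\cite{JK}. Klainerman and Sideris \cite{KS} removed the Lorentz boosts
from the argument for a class of equations in divergence form. For
semilinear equations outside obstacles, Keel, Smith and Sogge \cite{KSS2}
found that $O(|x|^{-1})$ decay suffices when it is paired with a weighted
space-time $L^2$ estimate. Their quasilinear theorem \cite{KSS3} also
requires the scaling field, pointwise bounds from the fundamental
solution, and exponential decay of local energy. The simplest proof we
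know of, and the closest to ours, is that of Metcalfe and Sogge
\cite{MS2}; see also the accounts of their estimates in \cite{MS3} and
\cite{HWY}. They dispense with these three tools by extending the
space-time estimate to variable coefficients. This is done with one
multiplier for each dyadic shell in $|x|<T$, a sum over the shells, and
the energy inequality in $|x|>T$. They then derive higher order fixed
time and space-time estimates, first for translations and then, using the
trace theorem and one more derivative, for rotations. The solution is
obtained by iterating in the sum of these norms.

Our argument differs in that it takes place at a fixed time and uses no
space-time estimate. Because of the $O(|x|^{-1})$ decay, each cubic error
in an energy identity is at most $C\e(1+r)^{-1}$ times the energy density,
where $r=|x|$. If $\varphi(r)$ is small, increasing and concave, the
multiplier $\partial_t+\varphi(r)(\partial_r+1/r)$ yields an energy that is
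equivalent to the usual one and is dissipated at the rate $\varphi'(r)$.
The errors are therefore harmless wherever $\varphi'\gg\e/(1+r)$. A bounded
$\varphi$ can achieve this out to the radius $T=\exp(\kappa/\e)$, and
beyond that radius the errors are smaller than the right side of
\eqref{goal}. We shall take $\varphi$ to be a small multiple of
\begin{equation}\label{profile}
2-(1+r)^{-1}-(1+r)^{-1/\ln T}.
\end{equation}
We apply this multiplier only to functions that vanish on the obstacle.
No trace theorem is then needed, and translations and rotations are
estimated together and to the same order. The dyadic sums, the hierarchy
of norms and the iteration are all replaced by \eqref{goal}.

Most of the individual devices are known. Radial multipliers, and the sign
of their flux through a star-shaped boundary, go back to Morawetz
\cite{M1,M2}. The identity in Lemma~\ref{identity} is that of Rodnianski
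\cite[Appendix]{St} and, for variable coefficients, of \cite{MS2}; see
also Alinhac \cite{A}. The time and radial multipliers are combined in,
for example, \cite{FM}. Profiles $1-(1+r)^{-\delta}$ with $\delta$ fixed
are standard (see \cite{Y}), and Metcalfe and Tataru \cite{MT} fit
multipliers to slowly varying weights. Cutting off near the obstacle is
familiar from \cite{KSS2} and \cite{MS1}. What we add is the choice
\eqref{profile}, which ties the multiplier to the lifespan, and the
resulting reduction of the theorem to one differential inequality.

Let us fix the setting. The obstacle is
\begin{equation}\label{obstacle}
\K=\{r\omega:\ \omega\in S^2,\ 0\le r\le r_0(\omega)\},
\end{equation}
with $r_0$ smooth and positive, and $D=\R^3\backslash\K$. We write
$\partial_0=\partial_t$ and $u'=(\partial_tu,\nabla_xu)$, and we sum repeated
indices $j,k,l$ from $0$ to $3$. Let $c=\mathrm{diag}(c_1,\dots,c_n)$, where
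the $c_I$ are any positive numbers, and put
$\square_c=\partial_t^2-c^2\Delta$. The unknown $u$ takes values in $\R^n$
and is to satisfy
\begin{equation}\label{eq}
\begin{cases}
\square_cu=B(u')+\gamma^{jk}(u')\,\partial_j\partial_ku,\qquad x\in D,\\
u|_{\partial\K}=0,\\
u(0,\cd)=f,\quad\partial_tu(0,\cd)=g.
\end{cases}
\end{equation}
Each component of $B$ is a quadratic form. The $\gamma^{jk}$ are real
$n\times n$ matrices that depend linearly on $u'$ and obey
\begin{equation}\label{symm}
\gamma^{jk}=\gamma^{kj}=(\gamma^{jk})^{\mathsf T}.
\end{equation}
These are exactly the systems of \cite{KSS3}. For small smooth data the
equation determines every $\partial_t^ku(0,\cd)$ in terms of $f$ and $g$. The
data are \emph{compatible to infinite order} if all of these functions
vanish on $\partial\K$.

\begin{theorem}[Keel, Smith and Sogge]\label{main}
Given $\K$, $c$, $B$ and $\gamma^{jk}$, there exist $\kappa,\e_0>0$ and an
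integer $N$ with the following property. Let $0<\e\le\e_0$, and let
$f,g\in C^\infty(\overline D)$ be compatible to infinite order, with
\begin{equation}\label{data}
\sum_{|\alpha|\le N}\|\langle x\rangle^{|\alpha|}\partial_x^\alpha f\|_{L^2(D)}
+\sum_{|\alpha|\le N-1}
\|\langle x\rangle^{|\alpha|+1}\partial_x^\alpha g\|_{L^2(D)}\le\e,
\end{equation}
where $\langle x\rangle=(1+|x|^2)^{1/2}$. Then \eqref{eq} has exactly one
solution in $C^\infty([0,T_\e]\times\overline D)$, where
$T_\e=\exp(\kappa/\e)$.
\end{theorem}

As is pointed out in \cite{KSS3}, John's blow-up examples show that this
lifespan is optimal. Our proof allows the obstacle to be empty, so it also
gives the other existence theorem of that paper.

\begin{theorem}\label{mink}
Theorem \ref{main} remains true for $\K=\emptyset$. In that case
\eqref{data} may be replaced by the conditions $f\in L^6(\R^3)$ and
\begin{equation}\label{data2}
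\sum_{|\alpha|\le N-1}
\|\langle x\rangle^{|\alpha|}\partial_x^\alpha(g,\nabla f)\|_{L^2(\R^3)}\le\e.
\end{equation}
\end{theorem}

We quote four standard facts: Sobolev embedding, Hardy's inequality,
elliptic regularity for the Laplacian, and the local existence theorem
that the earlier proofs also use. The argument of \cite{KSS3} yields
$O(t^{-1})$ decay along the way. That is not part of the theorems, and we
do not recover it.

In \S\ref{s2} we construct the energy for a linear equation. In \S\ref{s3}
we apply it to derivatives of a solution of \eqref{eq} and prove
\eqref{goal}. In \S\ref{s4} we deduce both theorems.

\section{A modified energy for perturbed Dirichlet-wave equations}\label{s2}

From now on $\K$ is either as in \eqref{obstacle} or empty. Its outward unit
normal $\nu$ satisfies $x\cdot\nu\ge0$. In this section the
$\gamma^{jk}(t,x)$ are any smooth matrices on $[0,\tau]\times\overline D$
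satisfying \eqref{symm}. We define $\square_\gamma$ and $a^{jk}=a^{kj}$ by
$$
\square_\gamma w=\square_cw-\partial_j(\gamma^{jk}\partial_kw)
=\partial_j(a^{jk}\partial_kw).
$$
Call $w\in C^\infty([0,\tau]\times\overline D;\R^n)$ \emph{admissible} if it
vanishes on $\partial\K$ and for large $|x|$. Set
$$
\rho=1+r,\qquad |w|_*^2=|w'|^2+\rho^{-2}|w|^2,\qquad
I_s[w](t)=\int_D\rho^{-s}|w|_*^2\,dx .
$$
If we extend an admissible $w$ by zero, Hardy's inequality
$\|w/r\|_{L^2}\le2\|\nabla w\|_{L^2}$ gives
\begin{equation}\label{hardy}
I_0[w]\le5\,\|w'\|_{L^2(D)}^2 .
\end{equation}

\begin{proposition}\label{linear}
There are constants $0<\sigma<1$ and $C$, depending only on $c$, for which
the following holds. Suppose that $T\ge e$ and that
$|\gamma|+|\gamma'|\le\eta/\rho$ with $\eta\le\sigma$. Then every admissible
$w$ has an energy $E[w](t)$ such that
\begin{gather}
C^{-1}I_0[w]\le E[w]\le CI_0[w],\label{equiv}\\
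\frac d{dt}E[w]+\sigma I_2[w]+\frac\sigma{\ln T}\,I_1[w]
\le\frac CT\,E[w]+C\eta\,I_1[w]+C\int_D|\square_\gamma w|\,|w|_*\,dx.
\label{diss}
\end{gather}
\end{proposition}

The energy comes from the following identity.

\begin{lemma}\label{identity}
Let $\varphi\in C^\infty([0,\infty))$ with $\varphi(0)=0$. Put $h=\varphi(r)/r$ and
\begin{gather*}
X=X^l\partial_l=\partial_t+\varphi(r)\partial_r,\qquad
\Lambda=\partial_jw\cdot a^{jk}\partial_kw,\\
J^j=2(Xw+hw)\cdot a^{jk}\partial_kw-X^j\Lambda .
\end{gather*}
Then, for $x\ne0$,
\begin{equation}\label{div}
2(Xw+hw)\cdot\square_\gamma w=\partial_jJ^j+q,
\end{equation}
where
$$
q=\varphi'\Lambda
-2\bigl((\partial_jX^l)\partial_lw+(\partial_jh)w\bigr)\cdot a^{jk}\partial_kw
+\partial_jw\cdot(Xa^{jk})\partial_kw .
$$
\end{lemma}

\begin{proof}
Expand $\partial_jJ^j$ by means of
\begin{align*}
\partial_j(Xw+hw)&=X\partial_jw+h\,\partial_jw
+(\partial_jX^l)\partial_lw+(\partial_jh)w,\\
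\partial_j(X^j\Lambda)&=(\varphi'+2h)\Lambda
+2X\partial_jw\cdot a^{jk}\partial_kw+\partial_jw\cdot(Xa^{jk})\partial_kw .
\end{align*}
The second line uses \eqref{symm}. The terms containing $X\partial_jw$
cancel, and so do the terms $2h\Lambda$.
\end{proof}

Since $h$ is locally Lipschitz, the origin contributes nothing to the
integrations by parts below when $\K$ is empty.

\begin{proof}[Proof of Proposition \ref{linear}]
Let $\delta=1/\ln T\in(0,1]$. With $0<\theta\le1$ to be chosen, we take
$$
\varphi=\theta\,(2-\rho^{-1}-\rho^{-\delta}),\qquad E[w]=\int_DJ^0\,dx .
$$
Then $\varphi'=\theta(\rho^{-2}+\delta\rho^{-1-\delta})$, and
\begin{equation}\label{phi}
\varphi'\le h\le2\theta/\rho,\qquad |h'|\le8\theta/\rho^2,\qquad
-\Delta h=-\varphi''/r\ge\varphi'/\rho^2 .
\end{equation}
The first statement holds because $\varphi$ is concave, $\varphi(0)=0$, and
$\varphi\le2\theta(1-\rho^{-1})$. For the second, $|h'|=(h-\varphi')/r$ is at
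most $h/r$, and also at most $\frac12\sup|\varphi''|\le2\theta$. The third
follows from $-\varphi''\ge\varphi'/\rho$. In particular $X^l$,
$\partial_jX^l$, $\rho h$ and $\rho\nabla h$ are bounded uniformly in $T$.

Since $\varphi\le2\theta$ and $h\le2\theta/\rho$, we have
$$
J^0=|\partial_tw|^2+|c\nabla w|^2+O(\theta+\eta)\,|w|_*^2 .
$$
By \eqref{hardy}, this gives \eqref{equiv} if $\theta$ and $\sigma$ are small
in terms of $c$. We now fix $\theta$.

On $\partial\K$ we have $w=\partial_tw=0$ and $\nabla w=\nu\,\partial_\nu w$.
Hence $Xw+hw=h\,(x\cdot\nu)\,\partial_\nu w$ there, and
$$
\sum_{j=1}^3J^j\nu_j=h\,(x\cdot\nu)\,\Lambda,\qquad
\Lambda=-|c\,\partial_\nu w|^2+O(\eta)|\partial_\nu w|^2\le0
$$
for small $\sigma$. The outward normal of $D$ is $-\nu$, so integrating
\eqref{div} gives
\begin{equation}\label{int}
\frac d{dt}E[w]+\int_Dq\,dx\le C\int_D|\square_\gamma w|\,|w|_*\,dx .
\end{equation}

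It remains to bound $\int q\,dx$ from below. Let $q_0$ be the value of $q$
when $\gamma=0$, so that $|q-q_0|\le C\eta\rho^{-1}|w|_*^2$. The symmetric
matrix $(\partial_jX^l)_{1\le j,l\le3}$ has eigenvalues $\varphi',h,h$, and
all of them are at least $\varphi'$. Thus
$$
q_0\ge\varphi'\bigl(|\partial_tw|^2-|c\nabla w|^2\bigr)
+2\varphi'|c\nabla w|^2+\nabla h\cdot\nabla|cw|^2 .
$$
We integrate the last term by parts and use \eqref{phi} to obtain
$$
\int_Dq_0\,dx\ge\min(1,c_1^2,\dots,c_n^2)\int_D\varphi'\,|w|_*^2\,dx .
$$
Finally,
$$
\varphi'\ge\frac\theta{\rho^2}
+\frac\theta{e\ln T}\Bigl(\frac1\rho-\frac1T\Bigr),
$$
because $\rho^{-\delta}\ge1/e$ when $\rho\le T$, while the bracket is
negative when $\rho>T$. Inserting these bounds in \eqref{int} and using
\eqref{equiv} gives \eqref{diss}.
\end{proof}

\section{$L^2$ estimates for the quasilinear system involving
translations and rotations}\label{s3}

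Let $\Omega_{ij}=x_i\partial_j-x_j\partial_i$, $1\le i<j\le3$. We write
$Z^\alpha$ for a product, in any order, of $|\alpha|$ of the fields
$\partial_0,\dots,\partial_3,\Omega_{ij}$. These fields commute with
$\square_c$, and each $[Z,\partial_j]$ is a constant linear combination of
the $\partial_k$. Fix an integer $m\ge4$ and put
$$
U=\sum_{|\alpha|\le m}|Z^\alpha u'|,\qquad M(t)=\|U(t,\cd)\|_{L^2(D)} .
$$
Note that $U$ is pointwise comparable to $\sum_{|\alpha|\le m}|(Z^\alpha u)'|$.
Constants may now depend on $m$, $\K$ and the coefficients of \eqref{eq},
but not on $u$, $\tau$ or $T$.

\begin{theorem}\label{apriori}
There are constants $\kappa_0>0$ and $C_*\ge1$ with the following property.
Let $T\ge e$ and $0<\tau\le T$. If $u$ is an admissible solution of
\eqref{eq} with $M(t)\le\kappa_0/\ln T$ on $[0,\tau]$, then
$M(t)\le C_*M(0)$ on $[0,\tau]$.
\end{theorem}

The proof needs two standard lemmas. Fix $R\ge1$ with $\K\subset\{r<R\}$,
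and write $D_a=\{x\in D:r<a\}$. The first lemma, due to Klainerman \cite{K},
is our only source of decay.

\begin{lemma}\label{sobolev}
For $v\in C^\infty(\overline D)$ we have
$$
\rho\,|v(x)|\le C\sum_{|\alpha|+|\beta|\le2}
\|\partial_x^\alpha\Omega^\beta v\|_{L^2(D)} .
$$
\end{lemma}

\begin{proof}
For $|x|<R$ use the embedding $H^2(D_R)\subset L^\infty$. For $|x|=a\ge R$ use
the same embedding on the cylinder $[a,a+1]\times S^2$, whose constant does
not depend on $a$. The $\Omega_{ij}$ span the tangent spaces of $S^2$, and on
this cylinder $dr\,d\omega\le a^{-2}dx$.
\end{proof}

The second lemma says that near the obstacle the time derivatives control
all the others. Put
$$
S=\sum_{|\alpha|\le m+1}\|\partial_{t,x}^\alpha u\|_{L^2(D_{R+1})}^2,\qquad
A=\sum_{k=0}^mI_2[\partial_t^ku].
$$

\begin{lemma}\label{elliptic}
If $u$ is admissible, then at each time
$$
S\le CA+C\sum_{|\alpha|\le m-1}\|\partial_{t,x}^\alpha\square_cu\|_{L^2(D)}^2 .
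$$
\end{lemma}

\begin{proof}
If $v$ is smooth and vanishes on $\partial\K$, then for $i\ge2$ and $a\ge R$
\begin{equation}\label{gt}
\|v\|_{H^i(D_a)}\le C\|\Delta v\|_{H^{i-2}(D_{a+1})}+C\|v\|_{H^{i-1}(D_{a+1})},
\end{equation}
with $C$ depending on $i$ and $a$. This is the elliptic estimate
\cite[Theorem 8.13]{GT} on $D_{a+1}$, applied to $v$ times a radial cutoff.
For $1\le i\le m+1$ let
$$
S_i=\sum_{k+|\beta|\le m+1,\ |\beta|\le i}
\|\partial_t^k\partial_x^\beta u\|_{L^2(D_{R+m+2-i})}^2 .
$$
Then $S_1\le CA$ and $S_{m+1}=S$. For $i\ge2$ and $k\le m+1-i$ apply
\eqref{gt} to $v=\partial_t^ku$, for which
$c^2\Delta v=\partial_t^{k+2}u-\partial_t^k\square_cu$. This gives
$$
S_i\le CS_{i-1}
+C\sum_{|\alpha|\le m-1}\|\partial_{t,x}^\alpha\square_cu\|_{L^2(D)}^2,
$$
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{apriori}]
Write $\eta=\kappa_0/\ln T$, so that $M(t)\le\eta\le\kappa_0$. By
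Lemma~\ref{sobolev},
\begin{equation}\label{decay}
\sum_{|\alpha|\le m-2}|Z^\alpha u'|\le C\eta/\rho .
\end{equation}
If $\kappa_0$ is small, Proposition \ref{linear} therefore applies to
$\gamma^{jk}=\gamma^{jk}(u')$, with $C\eta$ in place of $\eta$. For
$|\alpha|\le m$ the equation gives
$$
\square_\gamma Z^\alpha u=Z^\alpha B(u')
+[Z^\alpha,\gamma^{jk}\partial_j\partial_k]u
-(\partial_j\gamma^{jk})\partial_kZ^\alpha u .
$$
The right side is a linear combination of products of a component of
$Z^\beta u'$ and a component of $Z^\mu u'$, where $|\beta|\le|\mu|\le m$ and
$|\beta|+|\mu|\le m+1$. So is $Z^\alpha\square_cu$ when $|\alpha|\le m-1$.
Since $m\ge4$ we have $|\beta|\le m-2$, and \eqref{decay} yields
\begin{equation}\label{source}
\sum_{|\alpha|\le m}|\square_\gamma Z^\alpha u|
+\sum_{|\alpha|\le m-1}|Z^\alpha\square_cu|\le C\eta\,U/\rho .
\end{equation}
In particular, Lemma \ref{elliptic} becomes
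\begin{equation}\label{local}
S\le CA+C\eta^2\int_D\rho^{-2}U^2\,dx .
\end{equation}

Choose a smooth function $\chi(x)$ that vanishes for $r\le R$ and equals $1$
for $r\ge R+1$. The functions
\begin{equation}\label{family}
\partial_t^ku\quad(0\le k\le m),\qquad\quad\chi Z^\alpha u\quad(|\alpha|\le m)
\end{equation}
are all admissible. Let $\I_s$ be the sum of $I_s[w]$ over this list. We
claim that
\begin{equation}\label{control}
\int_D\rho^{-s}U^2\,dx\le C\,\I_s\quad(s=0,1),\qquad\quad\I_0\le CM^2 .
\end{equation}
The integral over $r\ge R+1$ is at most $C\I_s$, because $\chi=1$ there. The
integral over $D_{R+1}$ is at most $CS$, and by \eqref{local} this is at most
$C\I_s+C\eta^2\int_D\rho^{-s}U^2dx$. The last term can be absorbed if
$\kappa_0$ is small, which proves the first claim. The second follows from
\eqref{hardy}, since $|w'|\le C(U+|u|/\rho)$ for each $w$ in \eqref{family}.

Next we estimate the last term of \eqref{diss} for these $w$. By
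\eqref{source}, \eqref{control} and the Schwarz inequality,
$$
\int_D|\square_\gamma w|\,|w|_*\,dx\le C\eta\,\I_1
\qquad\text{if }w=\partial_t^ku .
$$
When $w=\chi Z^\alpha u$ there is also the commutator
$[\square_\gamma,\chi]Z^\alpha u$. The operator $[\square_\gamma,\chi]$ has
order one, and its coefficients are bounded and supported in
$R\le r\le R+1$. It therefore contributes at most $CS$. By \eqref{local} and
\eqref{control},
$$
\int_D|\square_\gamma w|\,|w|_*\,dx\le C\eta\,\I_1+CA
\qquad\text{if }w=\chi Z^\alpha u .
$$

The term $CA$ is not small, but $A$ is dissipated by the energies of the
time derivatives. We therefore give those energies a large weight
$\lambda\ge1$ and set
$$
\E=\lambda\sum_{k=0}^mE[\partial_t^ku]+\sum_{|\alpha|\le m}E[\chi Z^\alpha u].
$$
Adding the inequalities \eqref{diss} with these weights, we find that
$$
\frac{d\E}{dt}+\sigma\lambda A+\frac\sigma{\ln T}\,\I_1
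\le\frac{C_1}T\,\E+C_1A+\frac{C_1\lambda\kappa_0}{\ln T}\,\I_1,
$$
where $C_1\ge1$ is independent of $\lambda$ and $\kappa_0$. Take
$\lambda=C_1/\sigma$, and then require $\kappa_0\le\sigma/(C_1\lambda)$. What
remains is
$$
\frac{d\E}{dt}\le\frac{C_1}T\,\E,
$$
which is \eqref{goal}. Since $\tau\le T$, we get $\E(t)\le e^{C_1}\E(0)$ on
$[0,\tau]$. By \eqref{equiv} and \eqref{control}, $\E$ is comparable to $M^2$,
and the theorem follows.
\end{proof}

\section{Almost global existence outside star-shaped obstacles and in
Minkowski space}\label{s4}

We quote the local existence theorem in the following weak form.

\begin{proposition}\label{lwp}
There are an integer $m\ge4$ and a number $\eta_0>0$ with the following
property. Let $f,g\in C^\infty(\overline D)$ have bounded support and be
compatible to infinite order, with $\|(g,\nabla f)\|_{H^m(D)}\le\eta_0$. Then
\eqref{eq} has a solution $u\in C^\infty([0,T_*)\times\overline D)$, with
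$T_*>0$, such that either $T_*=\infty$ or
$$
\sup_{t<T_*}\sum_{|\alpha|\le m}
\|\partial_{t,x}^\alpha u'(t,\cd)\|_{L^2(D)}>\eta_0 .
$$
\end{proposition}

That is, a smooth solution can be continued while $u'$ stays small in a
fixed Sobolev norm. (The $L^2$ norm of $u$ itself is then bounded on bounded
time intervals.) See \cite[\S9]{KSS1}. The proof there is written for
diagonal systems. It rests on energy estimates and applies to multiple speed
systems satisfying \eqref{symm}, for which the local theorem is recorded in
\cite{MS1}. For $\K=\emptyset$ see \cite{HKM}. We use this value of $m$ in
\S\ref{s3}, and we take $N=m+1$.

Uniqueness, and the passage to data with unbounded support, will come from
the usual domain of dependence property. Let $\bar c=2\max_Ic_I$.

\begin{lemma}\label{dod}
There is an $\eta_1>0$ for which the following holds. Let $u$ and $\tilde u$
be smooth solutions of the equation and boundary condition in \eqref{eq} on
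$[0,t_0]\times\overline D$, with $|u'|\le\eta_1$. If $x_0\in\overline D$ and
their Cauchy data agree for $|x-x_0|\le\bar c\,t_0$, then
$u(t_0,x_0)=\tilde u(t_0,x_0)$.
\end{lemma}

\begin{proof}
Let $w=\tilde u-u$ and $\gamma^{jk}=\gamma^{jk}(u')$. Then
$$
\square_\gamma w=B(\tilde u')-B(u')+\gamma^{jk}(w')\partial_j\partial_k\tilde u
-(\partial_j\gamma^{jk})\partial_kw .
$$
We use Lemma \ref{identity} with $\varphi=0$ on the compact set
$$
\Gamma=\{(t,x)\in[0,t_0]\times\overline D:\ |x-x_0|\le\bar c\,(t_0-t)\}.
$$
There $|\square_\gamma w|\le C|w'|$ and $|q|\le C|w'|^2$, with $C$ depending
on $u$ and $\tilde u$. If $\eta_1$ is small, then $J^0$ is comparable to
$|w'|^2$ and $|(J^1,J^2,J^3)|\le\bar c\,J^0$, so the flux out of the side of
the cone is nonnegative. Also $J^1,J^2,J^3$ vanish on $\partial\K$, since
$\partial_tw$ does. Integrating \eqref{div} and applying Gronwall's
inequality gives $w'=0$ in $\Gamma$, and hence $w(t_0,x_0)=w(0,x_0)=0$.
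\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{mink}]
The hypotheses of either theorem imply that
\begin{equation}\label{small}
\|f/\rho\|_{L^2(D)}+\sum_{|\alpha|\le m}
\|\rho^{|\alpha|}\partial_x^\alpha(g,\nabla f)\|_{L^2(D)}\le C\e .
\end{equation}
For Theorem \ref{mink} the first term is bounded by Hardy's inequality, which
applies because $f\in L^6$. We shall use only \eqref{small}.

Suppose first that $f$ and $g$ have bounded support, and let $u$ be given by
Proposition~\ref{lwp}. Lemma \ref{dod}, with the zero solution in the role of
the small one, shows that $u$ is admissible on $[0,\tau]$ for each
$\tau<T_*$. In particular $M(t)$ is finite and continuous.

We check that
\begin{equation}\label{initial}
M(0)\le C_0\,\e .
\end{equation}
Write $v=u'$, and let $Y^\beta$ denote a product of spatial translations and
rotations. At $t=0$, \eqref{small} and Lemma \ref{sobolev} give
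$\|Y^\beta v\|_{L^2}\le C\e$ for $|\beta|\le m$ and $|Y^\beta v|\le C\e$ for
$|\beta|\le m-2$. Near $t=0$ we can therefore solve \eqref{eq} for
$\partial_t^2u$, which gives
$$
\partial_tv=F_0(v)v+\sum_{i=1}^3F_i(v)\partial_iv
$$
with matrices $F_i$ that are smooth near $v=0$. By induction on $|\alpha|$,
each component of $Z^\alpha v$ is a finite sum of terms
$$
F(v)\,(Y^{\beta_1}v)\cdots(Y^{\beta_p}v),\qquad
p\ge1,\quad|\beta_1|+\dots+|\beta_p|\le|\alpha|,
$$
where $F$ is smooth near $0$ and component indices are suppressed. If
$|\alpha|\le m$, then all but at most one of the $|\beta_i|$ are at most
$m/2\le m-2$. Estimating a factor of highest order in $L^2$ and the others in
$L^\infty$ proves \eqref{initial}.

Now set $\kappa=\kappa_0/(2C_*C_0)$ and $T=T_\e=\exp(\kappa/\e)$. If
$\e\le\kappa$, then $T\ge e$ and $\kappa_0/\ln T=2C_*C_0\e$. By
Theorem~\ref{apriori}, the bound $M\le2C_*C_0\e$ on an interval
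$[0,\tau]\subset[0,T]\cap[0,T_*)$ implies the better bound
\begin{equation}\label{final}
M(t)\le C_*C_0\,\e
\end{equation}
on that interval. By continuity, \eqref{final} holds on all of
$[0,T]\cap[0,T_*)$. If $C_*C_0\e_0\le\eta_0$, Proposition \ref{lwp} then forces
$T_*>T$. Thus $u$ is smooth on $[0,T]\times\overline D$. By
Lemma~\ref{sobolev} it also satisfies $|u'|\le\eta_1$ there, if $\e_0$ is
small.

For general data, choose $\zeta\in C_0^\infty(\R^3)$ equal to $1$ on the unit
ball, and consider the data $\zeta(x/\ell)(f,g)$ with $\ell\ge R$. They agree
with $(f,g)$ near $\partial\K$, so they are compatible to infinite order. They
satisfy \eqref{small} with a constant independent of $\ell$, because
$|\partial_x^\alpha(\zeta(x/\ell))|\le C_\alpha\rho^{-|\alpha|}$. Hence they
have smooth solutions $u_\ell$ on $[0,T_\e]\times\overline D$ with
$|u_\ell'|\le\eta_1$, where $\kappa$ and $\e_0$ do not depend on $\ell$. By
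Lemma~\ref{dod},
$$
u_{\ell_1}=u_{\ell_2}\qquad\text{for }\ |x|\le\min(\ell_1,\ell_2)-\bar c\,T_\e .
$$
So on each bounded set $u_\ell$ is eventually independent of $\ell$, and the
limit is a solution $u\in C^\infty([0,T_\e]\times\overline D)$ of \eqref{eq}.
Since $|u'|\le\eta_1$, Lemma \ref{dod} also shows that every smooth solution
with the same data equals $u$.
\end{proof}

\end{document}
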